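\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\LK}{{\mathcal{LK}}}
\newcommand{\HLK}{{\mathcal{HLK}}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\im}{\operatorname{im}}
\DeclareMathOperator*{\holim}{holim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cosimplicial models for links by general position]{Convergence of the cosimplicial models for spaces of links by general position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Munson and Voli\'c that, in dimension four and above, the Bousfield--Kan spectral sequences of a cosimplicial space of configurations converge to the homotopy and cohomology of the space of string links. A count of double points takes the place of manifold calculus, multiple disjunction, and the computation of the cohomology of configuration spaces. The same count shows that the cosimplicial model for homotopy string links has the correct homotopy type.
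\end{abstract}

\maketitle
\tableofcontents

\parskip=4pt
\parindent=0cm

\section{Introduction}

Write $\LK_m$ for the space of string links with $m$ strands in the cube $I^n$, taken modulo immersions, and $\HLK_m$ for the space of homotopy string links, whose strands avoid one another but may cross themselves. Extending Sinha's work on long knots \cite{S:OKS, S:TSK}, Munson and Voli\'c \cite{MV} attached to each of these a cosimplicial space of configurations. Their main theorem says that for $n\geq 4$ the spectral sequences of the first converge to the homotopy and cohomology of $\LK_m$. Our purpose is to reach this theorem by a shorter route.

The argument in \cite{MV} identifies $\LK_m$ with the limit of a multivariable Taylor tower, using the convergence theorem of Goodwillie, Klein, and Weiss \cite{GK, GW}, and then compares the tower with the cosimplicial space. Its two vanishing lines come from the higher Blakers--Massey theorem and from the cohomology ring of a configuration space. We work instead in a convex space of maps which contains the links as an open subset. Cut the strands into $j+1$ pieces and record in a graph which pieces cross. Inclusion--exclusion cancels the contribution of any map for which some piece crosses nothing, and the remaining maps have so many crossings that they are of high codimension. For $n\geq 4$ this leads to the following results.
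\begin{itemize}
\item The totalization of the model for string links is $\LK_m$, and the homotopy and (co)homology spectral sequences converge to the corresponding groups of this space (Theorem \ref{T:Links}). This is the main theorem of \cite[Section 5.4]{MV} together with its corollary.
\item The totalization of the model for homotopy string links is $\HLK_m$, and the (co)homology spectral sequence converges to its (co)homology (Theorem \ref{T:HLinks}). Convergence to the totalization is the second theorem of \cite{MV}. The identification with $\HLK_m$ is left open there, and we know of no earlier proof.
\end{itemize}
Apart from standard facts about totalizations and configuration spaces, we import two results: Hilton's theorem on wedges of spheres, and Bousfield's general criterion for the convergence of a homology spectral sequence, on which \cite{MV} also relies.

Several of the ideas have precedents. Stratifying singular maps by their double points is Vassiliev's method \cite{Vass}, and our dimension count is a version of his. His spectral sequence has been compared with Sinha's by Turchin \cite{Turchin} and Moriya \cite{Moriya}. General position is known to give weak disjunction estimates, which suffice for arcs when $n\geq 5$; see \cite{GK}. Weiss \cite{Weiss} deduces estimates in homology from those in homotopy, whereas we argue in the opposite direction. The evaluation map comes from \cite{S:TSK}, and the use of Hilton's theorem follows Scannell and Sinha \cite{ScSi}. Mu\~noz-Ech\'aniz \cite{ME} has recently outlined an elementary proof of the general Goodwillie--Klein--Weiss theorem by corrugation, transversality, and handle trading. That would shorten one input to \cite{MV} and leave the other steps in place. The present proof, which is special to one-dimensional strands, does without this input.

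Sections \ref{S:Conv} and \ref{S:Cosimp} contain notation and background. Section \ref{S:Model} maps the space of links to its cosimplicial model, Section \ref{S:Main} proves the main theorem, and Section \ref{S:HLinks} treats homotopy links. We do not address the case $n=3$, or vanishing lines in the homotopy spectral sequence for homotopy links.

\section{Conventions and notation}\label{S:Conv}

Throughout, $n\geq 4$ and $m\geq 1$, and an \emph{equivalence} is a weak homotopy equivalence.

\textbullet\ \ We put $[p]=\{0,\dots,p\}$ and $\underline p=\{1,\dots,p\}$.

\textbullet\ \ A point of $\Delta^p$ is a sequence $0=t_0\leq t_1\leq\dots\leq t_{p+1}=1$. The coface $d^i$ repeats $t_i$ and the codegeneracy $s^i$ deletes $t_{i+1}$. For $i\in[p]$, the open interval $(t_i,t_{i+1})$ is called \emph{gap $i$}. For nonempty $S\subset[p]$, the face $\Delta^S$ is the one on which all gaps outside $S$ are empty.

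\textbullet\ \ The source of a link is $P=\underline m\times I$, and a prime denotes the derivative along $I$. The unlink is $\iota(a,s)=(y_a,s)$, for distinct interior points $y_a$ of $I^{n-1}$. Its constant derivative is $e$.

\textbullet\ \ Singular chains $C_*$ have coefficients in $\Z$ or in a field. A chain complex is \emph{$d$-connective} if its homology vanishes in degrees less than the real number $d$.

\textbullet\ \ $\Tot$ and $\Tot^j$ denote the homotopy limits of a cosimplicial object and of its $j$th truncation.

\section{Cosimplicial spaces and their spectral sequences}\label{S:Cosimp}

Let $X^\bullet$ be a cosimplicial space with simply connected terms and a basepoint in $\Tot X^\bullet$. Its homotopy and homology spectral sequences are those of the towers $\Tot^jX^\bullet$ and $\Tot^jC_*X^\bullet$ \cite{BK, B:HSS, B:Obs}. The fiber of $\Tot^p\to\Tot^{p-1}$ has as its $(q-p)$th homotopy group, respectively homology group,
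$$
E^1_{-p,q}=N^p\pi_q(X^\bullet),\qquad\text{respectively}\qquad E^1_{-p,q}=N^pH_q(X^\bullet),
$$
where $N^p$ is the intersection of the kernels of the codegeneracies in level $p$. Over a field, the cohomology spectral sequence is the linear dual of the homology one. If the connectivity of the fibers tends to infinity, then the tower stabilizes in each degree, and $E^\infty$ is the associated graded of a finite filtration of the stable value. Convergence will always be meant in this strong sense.

For cosimplicial spaces or chain complexes, cofinality \cite[Section 6]{S:TSK} gives a natural equivalence
\begin{equation}\label{E:Cube}
\Tot^jX^\bullet\simeq\holim_{\emptyset\neq S\subset[j]}X^{|S|-1},
\end{equation}
where the maps in the diagram are composites of cofaces.

\begin{thm}[{Bousfield \cite[Theorem 3.4]{B:HSS}; see also \cite[Theorem 2.11]{S:OKS}}]\label{T:Bousfield}
Take coefficients in a field. Suppose that every $X^p$ is simply connected and that, for some $\lambda>1$, we have $N^pH_q(X^\bullet)=0$ whenever $q<\lambda p$. Then for each $k$ the natural map $H_k(\Tot X^\bullet)\to H_k(\Tot^jC_*X^\bullet)$ is an isomorphism for all large $j$.
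\end{thm}

We also need a well-known form of Whitehead's theorem \cite{Dror, B:Loc}.

\begin{lemma}\label{L:Whitehead}
Let $Y$ be a connected $H$-space and $T$ a homotopy limit of simply connected spaces. A map $Y\to T$ which is a homology isomorphism over every field is an equivalence.
\end{lemma}

\begin{proof}
Call a space $L$ local if $\Map(-,L)$ takes integral homology isomorphisms of CW complexes to equivalences. Eilenberg--MacLane spaces of abelian groups are local, and so are homotopy limits of local spaces. Connected $H$-spaces and simply connected spaces have principal Postnikov towers, so $Y$ and $T$ are local. The given map is an integral homology isomorphism. It therefore induces bijections $[T,Y]\to[Y,Y]$ and $[T,T]\to[Y,T]$, and so has a homotopy inverse after CW approximation.
\end{proof}

\section{A cosimplicial model for the space of string links}\label{S:Model}

\subsection{Maps with defects}

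Let $\F$ be the space of smooth maps $F\colon P\times I\to I^n$, written $F_u(x)$, such that $F_1=\iota$, each $F_u$ agrees with $\iota$ to infinite order along $\partial P$, and each $F_u$ sends the interior of $P$ to the interior of $I^n$. In the $C^\infty$ topology, $\F$ is a convex open subset of an affine Fr\'echet space.

\begin{defin}\label{D:Defect}
A \emph{defect} of $F\in\F$ is either a \emph{double point}, that is, two points $x\neq y$ with $F_0(x)=F_0(y)$, or a \emph{cusp}, that is, a point $x$ and a time $u$ with $F_u'(x)=0$. Given $t\in\Delta^j$, a defect \emph{meets} gap $i$ if one of its points lies in $\underline m\times(t_i,t_{i+1})$.
\end{defin}

The points of a defect are interior to $P$, and a cusp has $u<1$. A map without defects is an embedding together with a path of immersions to the unlink. These maps form the usual smooth model of the homotopy fiber of the inclusion of embeddings in immersions, and this is the space $\LK_m$. (Requiring agreement with $\iota$ near $\partial P$, as in \cite{MV}, gives an equivalent space.) Stacking cubes in the last coordinate makes $\LK_m$ an $H$-space.

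For $S\subset[j]$, put
$$
W_S=\{(F,t)\in\F\times\Delta^j : \text{every defect of $F$ meets gap $i$ for some $i\in S$}\}.
$$
These sets increase with $S$, and $W_\emptyset=\LK_m\times\Delta^j$. They are open, because a limit of defects missing the gaps in $S$ is another such defect: if the two points of a double point merge, the limit is a cusp with $u=0$.

Let $Z^p\subset\F\times\Delta^p$ be the set $W_{[p]}$ for $j=p$. It consists of the $(F,t)$ such that no defect lies entirely in $\underline m\times\{t_0,\dots,t_{p+1}\}$. Thus we have inclusions of cosimplicial spaces
\begin{equation}\label{E:Incl}
\LK_m\times\Delta^\bullet\subset Z^\bullet\subset\F\times\Delta^\bullet .
\end{equation}

\begin{lemma}\label{L:Retract}
For $S\neq\emptyset$, the space $W_S$ deformation retracts onto $W_S\cap(\F\times\Delta^S)=Z^{|S|-1}$.
\end{lemma}

\begin{proof}
The gaps in $S$ separate $I$ into $|S|+1$ closed intervals, possibly degenerate. Move the $t_i$ linearly so that the last interval shrinks to $1$ and each of the others to its left endpoint. The gaps in $S$ only grow, so we stay in $W_S$.
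\end{proof}

\subsection{Comparison with configuration spaces}

Let $C_p$ be the space of injective maps $z\colon\underline m\times[p+1]\to I^n$ with $z_{a,0}=\iota(a,0)$, with $z_{a,p+1}=\iota(a,1)$, and with the other $pm$ points in the interior. The points $z_{a,i}$ with $i$ fixed form \emph{column $i$}. Embed $C_p$ in a product of cubes and spheres by recording the points $z_\alpha$ and the unit vectors $\theta_{\alpha\beta}$ from $z_\alpha$ to $z_\beta$, for all $\alpha\neq\beta$.

\begin{defin}
Let $X^p=C_\partial\langle pm,I^n\rangle$ be the closure of $C_p$. The codegeneracy $s^i$ forgets column $i+1$. The coface $d^i$ repeats column $i$, along with all directions involving it, and takes the direction from each of its points to the copy to be $e$.
\end{defin}

This $X^\bullet$ is the diagonal cosimplicial space $(LK_m^{\vec\bullet})_{diag}$ of \cite{MV}. The next lemma is a variant of \cite[Theorem 5.10]{S:Compact}. It shows in particular that every $X^p$ is simply connected.

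\begin{lemma}\label{L:Compact}
The inclusion $C_p\subset X^p$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
For $\zeta=(z,\theta)\in X^p$ and $0<\epsilon\leq1$, let $U(\zeta,\epsilon)$ consist of the $w\in C_p$ such that $|w_\alpha-z_\alpha|<\epsilon$ and $w_\beta-w_\alpha$ makes an angle less than $\epsilon$ with $\theta_{\alpha\beta}$, for all $\alpha\neq\beta$. This set is convex and nonempty, and for fixed $w$ the condition $w\in U(\zeta,\epsilon)$ is open in $(\zeta,\epsilon)$. A partition of unity therefore gives a continuous choice $h(\zeta,\epsilon)\in U(\zeta,\epsilon)$. Setting $h(\zeta,0)=\zeta$ yields a homotopy which pushes $X^p$ into $C_p$ and keeps $C_p$ inside itself.
\end{proof}

\begin{prop}\label{P:Model}
The cosimplicial spaces $Z^\bullet$ and $X^\bullet$ are joined by levelwise equivalences.
\end{prop}

\begin{proof}
Let $\Pi$ be the contractible space of smooth paths $v\colon I\to\R^n\setminus 0$ with $v(1)=e$. Put $\widetilde X^p=X^p\times\Pi^{pm}$, so that each movable point carries a path; the fixed points carry the constant path. The cosimplicial structure is as before, except that paths are repeated or forgotten with their points, and a point carrying $v$ is doubled in the direction of $v(0)$. Constant paths give a levelwise equivalence $X^\bullet\to\widetilde X^\bullet$.

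Define $ev\colon Z^p\to\widetilde X^p$ by
$$
z_{a,i}=F_0(a,t_i),\qquad v_{a,i}(u)=F_u'(a,t_i).
$$
The direction between points on different strands is that of their difference. For $i<k$, the direction from $z_{a,i}$ to $z_{a,k}$ is that of $\int_0^1F_0'(a,t_i+\tau(t_k-t_i))\,d\tau$. By the definition of $Z^p$ none of these vectors is zero, so the formulas are continuous. They land in $\widetilde X^p$ because the dense part $\mathring Z^p$ lying over the open simplex maps to $C_p\times\Pi^{pm}$. They visibly commute with cofaces and codegeneracies.

Since $Z^p$ is open in $\F\times\Delta^p$, any compact family in it can be pushed slightly toward the barycenter. Hence $\mathring Z^p\subset Z^p$ is an equivalence. By Lemma \ref{L:Compact}, it remains to check that
$$
\mathring Z^p\longrightarrow\operatorname{int}\Delta^p\times C_p\times\Pi^{pm},\qquad (F,t)\longmapsto(t,z,v),
$$
is an equivalence. Its fibers are convex, so by a partition of unity and a linear homotopy it is enough to find local sections. Given $(t,z,v)$, choose $F\in\F$ of the form $(1-u)f+u\iota$ with $f(a,t_i)=z_{a,i}$, and add to $F_u(a,s)$ the term
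$$
\sum_{i=1}^p\chi(s-t_i)\Big((1-u)\big(z_{a,i}-F_0(a,t_i)\big)+(s-t_i)\big(v_{a,i}(u)-F_u'(a,t_i)\big)\Big),
$$
where $\chi$ is a bump function equal to $1$ near $0$. If $\chi$ is narrow enough, the result lies in $\F$ and maps to $(t,z,v)$. With $F$ and $\chi$ held fixed, the same formula is a section on a neighborhood of $(t,z,v)$.
\end{proof}

We may now use $Z^\bullet$ and $X^\bullet$ interchangeably. In particular, \eqref{E:Incl} gives a map $\LK_m\to\Tot X^\bullet$ in the homotopy category, and the unlink gives a basepoint.

\section{Convergence of the spectral sequences for string links}\label{S:Main}

\begin{thm}\label{T:Links}
For $n\geq4$, the map $\LK_m\to\Tot X^\bullet$ is an equivalence. The homotopy spectral sequence and, over any field, the cohomology spectral sequence, with first pages
$$
E^1_{-p,q}=\pi_q(C_\partial\langle pm,I^n\rangle)\cap\bigcap_i\ker s^i_*,\qquad
E_1^{-p,q}=H^q(C_\partial\langle pm,I^n\rangle)\Big/\sum_i\im\,(s^i)^*,
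$$
converge to the homotopy and the cohomology of $\Tot X^\bullet\simeq\LK_m$. The homology spectral sequence converges to $H_*(\LK_m)$, over $\Z$ or any field.
\end{thm}

The theorem rests on Propositions \ref{P:Homology} and \ref{P:Homotopy}. We start with the general position statement behind the first of these. Attach to a double point the functional $g\mapsto g(x)-g(y)$ on $C^\infty(P)$, and to a cusp the functional $g\mapsto g'(x)$. Call a collection of defects \emph{independent} if their functionals are linearly independent.

\begin{lemma}\label{L:GP}
Let $O'\subset O$ be open in $\F\times\Delta^j$. If $F$ has $r$ independent defects whenever $(F,t)\in O\setminus O'$, then $C_*(O,O')$ is $r(n-2)$-connective.
\end{lemma}

\begin{proof}
It suffices to deform each map $f\colon(D^q,S^{q-1})\to(O,O')$ with $q<r(n-2)$ into $O'$. By local convexity we may assume that $f$ is affine on the simplices of a triangulation.

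Fix a smooth function on $I$ which is positive inside and flat at the ends. Let $V$ be the finite-dimensional space of maps $g\colon P\to\R^n$ given on each strand by this function times a polynomial of degree less than $4r$. By Hermite interpolation, the values and derivatives of $g\in V$ at any $2r$ interior points can be prescribed. For small $g$, adding $(1-u)g$ to every $F_u$ in the family changes $f$ by a homotopy of pairs.

Consider the triples consisting of a point in a given simplex, a position for $r$ independent defects of given types, and a $g\in V$ for which the perturbed map has those defects. Each defect depends on two parameters, $(x,y)$ or $(x,u)$, and imposes $n$ equations. These $rn$ equations are smooth, and are affine in $g$ with surjective linear part. The triples thus form a manifold with corners of dimension at most
$$
q+2r+\dim V-rn<\dim V,
$$
whose image in $V$ has measure zero. There are finitely many simplices and types, so almost every small $g$ moves $f$ into $O'$.
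\end{proof}

\begin{prop}\label{P:Homology}
The homotopy fiber $\Phi_j$ of the map $C_*(\LK_m)\to\Tot^jC_*Z^\bullet$ induced by \eqref{E:Incl} is $\frac12(n-3)(j+1)$-connective.
\end{prop}

\begin{proof}
The inclusions $\LK_m\times\Delta^S\subset W_\emptyset$ and $Z^{|S|-1}\subset W_S$ are equivalences, the latter by Lemma \ref{L:Retract}, and they are natural in $S\neq\emptyset$. By \eqref{E:Cube} we may therefore take $\Phi_j$ to be the total fiber of the cube $S\mapsto C_*(W_S)$. This is the total complex
$$
\Phi_j=\bigoplus_{S\subset[j]}\Sigma^{-|S|}C_*(W_S).
$$

\emph{The graph of a map.} For $w=(F,t)\in W_{[j]}$, every defect meets one or two gaps. Call $i\in[j]$ \emph{marked} if some defect meets gap $i$ and no other. Let $G(w)$ be the graph on the unmarked indices in which two indices are joined if some defect meets both gaps. Call a set of vertices \emph{stable} if it spans no edge. Then
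\begin{equation}\label{E:Stable}
w\in W_S\iff [j]\setminus S\text{ is a stable set of vertices of }G(w).
\end{equation}
A graph is determined by its stable sets. List all graphs $G_1,G_2,\dots$ with vertices in $[j]$ so that the number of stable sets never increases, and let $O_k$ be the set of $w$ with $G(w)\in\{G_1,\dots,G_k\}$. As the $W_S$ are open, \eqref{E:Stable} shows that a set which is stable at $w$ is stable at all nearby points. Hence each $O_k$ is open.

Filter $\Phi_j$ by replacing $W_S$ with $W_S\cap O_k$. By \eqref{E:Stable}, $W_S$ either contains $O_k\setminus O_{k-1}$ or misses it. In the first case the pair $(W_S\cap O_k,W_S\cap O_{k-1})$ has the homology of $(O_k,O_{k-1})$, by excision. In the second case its relative chain complex is zero. The $k$th filtration quotient is therefore quasi-isomorphic to
\begin{equation}\label{E:Quotient}
\Sigma^{-(j+1)}\,C_*(O_k,O_{k-1})\otimes D(G_k).
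\end{equation}
Here $D(G)$ has one generator of degree $|T|$ for each stable set $T$ of $G$, including the empty one, and the simplicial boundary as differential. Let $G_k$ have $c$ components, and put $r=j+1-c$. We estimate the two factors of \eqref{E:Quotient}.

\emph{The combinatorial factor.} The complex $D(G_k)$ is the tensor product of the complexes $D(H)$ of the components $H$. Each $D(H)$ is $1$-connective because $H$ has a vertex, so $D(G_k)$ is $c$-connective. If some $H$ is a single vertex, then $D(H)$ is acyclic, and so is \eqref{E:Quotient}. We may thus assume that every component has at least two vertices, which gives $r\geq(j+1)/2$.

\emph{The geometric factor.} Let $(F,t)\in O_k\setminus O_{k-1}$. For each marked index choose a defect meeting only that gap, and for each edge of a spanning forest of $G_k$ choose a defect meeting its two gaps. This gives $r$ defects. Order them by taking the marked ones first and then growing each tree from a root. Each defect then meets a gap that no earlier one meets. A suitable function supported over that gap is killed by the earlier functionals but not by the new one, so the defects are independent. By Lemma \ref{L:GP}, $C_*(O_k,O_{k-1})$ is $r(n-2)$-connective.

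Consequently the homology of \eqref{E:Quotient} vanishes in degrees below
$$
-(j+1)+r(n-2)+c=r(n-3)\geq\tfrac12(n-3)(j+1).
$$
The filtration is finite, so the proposition follows.
\end{proof}

\begin{prop}\label{P:Homotopy}
If $p\geq1$ and $N^p\pi_q(X^\bullet)\neq0$, then $q>(n-2)\max(p-1,1)$.
\end{prop}

\begin{proof}
Write $C(T)$ for the space of configurations in $\R^n$ labeled by a set $T$. By Lemma \ref{L:Compact}, we are given a nonzero class in $\pi_qC(\underline m\times\underline p)$ which dies when any column is forgotten. Choose a minimal $T\subset\underline m\times\underline p$ such that its image $\eta\in\pi_qC(T)$ is nonzero. Then $T$ meets every column, so $k=|T|\geq p$. Also $k\geq2$, since $C(T)$ is not contractible.

Forgetting one point of $T$ is a fibration with a section, whose fiber is $\R^n$ with $k-1$ punctures \cite{FN}. The homotopy groups of the fiber thus inject, and by minimality $\eta$ comes from a class $\xi\in\pi_q(\bigvee_{k-1}S^{n-1})$. Forgetting a second point gives a map to another such fibration, which on fibers collapses one of the spheres. By minimality again, each such collapse kills $\xi$.

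Hilton's theorem \cite{Hilton} writes $\pi_q(\bigvee_{k-1}S^{n-1})$ as a direct sum of groups $\pi_q(S^{\ell(n-2)+1})$, one for each basic Whitehead product of the spheres, $\ell$ being the length of the product. Collapsing a sphere kills the summands whose product involves it and preserves the others. So $\xi$ lies in summands which involve all $k-1$ spheres, and $q>(k-1)(n-2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Links}]
\emph{Homology and cohomology.} By Propositions \ref{P:Model} and \ref{P:Homology}, the map
\begin{equation}\label{E:Iso}
H_k(\LK_m)\longrightarrow H_k(\Tot^jC_*X^\bullet)
\end{equation}
is an isomorphism for $k<\frac12(n-3)(j+1)$. The fiber of $\Tot^pC_*X^\bullet\to\Tot^{p-1}C_*X^\bullet$ is the cofiber of $\Phi_p\to\Phi_{p-1}$, so it is $\frac12(n-3)p$-connective. In other words,
\begin{equation}\label{E:Line}
N^pH_q(X^\bullet)=0\qquad\text{for }q<\tfrac12(n-1)p.
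\end{equation}
Hence the homology spectral sequence converges to $H_*(\LK_m)$. Dualizing over a field gives the same conclusion in cohomology.

\emph{The totalization.} Over a field, \eqref{E:Line} allows us to apply Theorem \ref{T:Bousfield} with $\lambda=(n-1)/2$. The map \eqref{E:Iso} factors through $H_k(\Tot X^\bullet)$, so $\LK_m\to\Tot X^\bullet$ is a homology isomorphism over every field. Since $X^0$ is a point, \eqref{E:Iso} with $j=k=0$ shows that the $H$-space $\LK_m$ is connected. By Lemma \ref{L:Whitehead}, $\LK_m\to\Tot X^\bullet$ is an equivalence.

\emph{Homotopy.} By Proposition \ref{P:Homotopy}, the fiber of $\Tot^pX^\bullet\to\Tot^{p-1}X^\bullet$ is connected and has no homotopy in degrees below $(p-1)(n-3)$. This bound tends to infinity, so the homotopy spectral sequence converges to $\pi_*(\Tot X^\bullet)\cong\pi_*(\LK_m)$.
\end{proof}

\begin{rem}
Convergence to $\Tot X^\bullet$ alone needs only Proposition \ref{P:Homotopy}, Theorem \ref{T:Bousfield}, and the line \eqref{E:Line}. That line can also be read off from the generators of $H^*(C_p)$, as in \cite{MV}. Here it is a by-product of the estimate which identifies the totalization with the space of links.
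\end{rem}

\section{The case of homotopy string links}\label{S:HLinks}

Let $X_h^p=C_\partial(p,\dots,p;I^n)$ be the space of maps $z\colon\underline m\times[p+1]\to I^n$ whose outer columns are fixed as before and which satisfy $z_{a,i}\neq z_{b,k}$ whenever $a\neq b$. Repeating and forgetting columns makes this a cosimplicial space, the one called $(HLK_m^{\vec\bullet})_{diag}$ in \cite{MV}. Moving the $pm$ inner points toward the center of the cube shows that $X^p_h$ is equivalent to the subspace where they are interior. That subspace is the complement of finitely many linear subspaces of codimension $n$ in an open cube. So $X_h^p$ is simply connected, and the spectral sequences of Section \ref{S:Cosimp} are defined, even for $n=3$.

\begin{thm}\label{T:HLinks}
For $n\geq4$ there is an equivalence $\HLK_m\simeq\Tot X_h^\bullet$. The homology spectral sequence of $X_h^\bullet$ and, over any field, its cohomology spectral sequence converge to the homology and cohomology of this space.
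\end{thm}

\begin{proof}
In Definition \ref{D:Defect}, count as defects only the double points which join different strands. The maps without defects again form an $H$-space. It is equivalent to $\HLK_m$ by $F\mapsto F_0$, which has convex fibers and the section $f\mapsto(1-u)f+u\iota$. The sets $W_S$ are still open, and Lemma \ref{L:Retract} is unchanged. The formula $z_{a,i}=F_0(a,t_i)$ maps $Z^\bullet$ directly to $X_h^\bullet$, and the proof of Proposition \ref{P:Model}, with directions and paths omitted, shows that this is a levelwise equivalence. Lemma \ref{L:GP} and Proposition \ref{P:Homology} hold verbatim for this smaller class of defects. The first two parts of the proof of Theorem \ref{T:Links} now give the result.
\end{proof}

\end{document}
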